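# Honeycomb point scatterers: the exact number of spectral gaps and the non-degeneracy of the Dirac cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Lee's theorem states that the Laplacian with identical point scatterers on a honeycomb lattice has Dirac cones, and that its spectrum consists of at most three intervals. We determine the exact number of intervals for every coupling. It is 2, 3, 2, 1 on four ranges separated by explicit lattice sums. For every coupling, we prove that the first two bands meet only at the corners of the Brillouin zone, in non-degenerate cones. The second cone degenerates at exactly one coupling, and infinitely many higher cones degenerate at some coupling. Nevertheless, at each fixed coupling the non-degenerate cones have density one.

## 1. Introduction

### 1.1 The model

Identify $\mathbb R^2$ with $\mathbb C$, and put $\omega=e^{2\pi i/3}$ and $\mathcal O=\mathbb Z[\omega]$. After a similarity, the honeycomb is
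$$Y=(\Lambda+y_0)\cup(\Lambda-y_0),\qquad \Lambda=\tfrac{4\pi}{3}\mathcal O,\qquad y_0=\tfrac{4\pi i}{3\sqrt3}.$$
A period cell has area $|\Omega|=8\pi^2/(3\sqrt3)$. The dual lattice is $\Lambda^*=w\mathcal O$, where $w=i\sqrt3$. Modulo $\Lambda^*$, the corners of the Brillouin zone are $\pm K$, where $K=1$. The point $M=w/2$ is the midpoint of an edge.

For $\alpha\in\mathbb R$, let $H$ be the self-adjoint operator [1] that acts as $-\Delta$ off $Y$, with boundary conditions
$$\psi(x)=c_y\Big(-\frac1{2\pi}\log|x-y|+\alpha\Big)+o(1),\qquad x\to y\in Y.$$
We call $c_y$ the *charge* at $y$. The Bloch fibres $H(k)$ have eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$. The spectrum $\sigma(H)$ is the union of the ranges of these band functions.

### 1.2 Previous results

The best rigorous results I know for this operator are those of Lee [9]:

* The spectrum consists of at most three intervals (Theorem 3.11).
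* The eigenvalues of $H(K)$ that are not free eigenvalues are double. The two bands split there with an isotropic slope given by a lattice sum (Proposition 3.7, Lemma 3.8, Theorem 3.9).

Lee does not determine when the two possible gaps are open. The slope is stated to be positive, but the proof only computes it. We show that it can vanish.

Lee, and Bartolo and Antezza [2], computed the bands numerically. The latter observed several gaps and an isolated, apparently flat band. For related models, non-degenerate cones are known outside an exceptional set of couplings [7], in the strong-binding limit [6], and for small obstacles [10]. The symmetry mechanism is explained in [3].

### 1.3 New results

Let $L=3\mathcal O$, a sublattice of index 3 in $\Lambda^*$, and define
$$G_E(q)=\frac1{|q|^2-E}+\sum_{p\in L\setminus0}\Big(\frac1{|q-p|^2-E}-\frac1{|p|^2}\Big).$$
The series converges absolutely. In $q$, it is $L$-periodic and invariant under conjugation and under multiplication by sixth roots of unity. In $E$, it increases strictly between its poles and tends to $-\infty$ as $E\to-\infty$.

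We use the coupling parameter $\beta=\frac{|\Omega|}3(\alpha-\alpha_0)$, where the constant $\alpha_0$ is defined by
$$\frac3{|\Omega|}\sum_{p\in L\setminus 0}\frac{e^{ip\cdot x}}{|p|^2}=-\frac1{2\pi}\log|x|+\alpha_0+o(1),\qquad x\to0. \tag{1}$$

Put
$$A(E)=\tfrac13\big(2G_E(0)+G_E(w)\big),\qquad B(E)=G_E(w).$$
On $(-\infty,3)$, the equation $B=\beta$ has one root $E_B$, and the equation $A=\beta$ has two roots $E_A^-<0<E_A^+$. Define
$$\beta_1=G_1(M),\qquad \beta_2=A(9/4),\qquad \beta_3=B(1).$$
We prove below that $\beta_1<0<\beta_2<\beta_3$. Their approximate values, which are not used in the proofs, are $-3.78$, $1.15$ and $1.21$.

**Theorem 1.** *The number of connected components of $\sigma(H)$ is:*

| Coupling | $\beta\le\beta_1$ | $\beta_1<\beta<\beta_2$ | $\beta_2\le\beta<\beta_3$ | $\beta\ge\beta_3$ |
|---|---|---|---|---|
| Components | 2 | 3 | 2 | 1 |

*More precisely:*

**(a)** *For every $\beta$, $[9/4,\infty)\subset\sigma(H)$. The only possible gaps are $J_1=(\max\lambda_2,\min\lambda_3)$ and $J_2=(\max\lambda_3,\min\lambda_4)$.*

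**(b)** *$J_1\ne\emptyset$ if and only if $\beta<\beta_3$. In that case $J_1=(E_B,\min\{1,E_A^+\})$.*

**(c)** *$J_2\neq\emptyset$ if and only if $\beta_1<\beta<\beta_2$. For $0\le\beta<\beta_2$ its upper endpoint is $9/4$, so the constant in (a) is optimal.*

To describe the cones, put
$$r(n)=\#\{p\in1+L:|p|^2=n\},\qquad a_n=\sum_{p\in1+L,\ |p|^2=n}p .$$
By conjugation symmetry, $a_n\in\mathbb Z$. Let $\mathcal N=\{n_1<n_2<\cdots\}=\{1,4,7,13,\dots\}$ be the support of $r$, and set $n_0=-\infty$. Define
$$S(E)=G_E(1)=S(0)+\sum_n r(n)\Big(\frac1{n-E}-\frac1n\Big),\qquad F(E)=\sum_n\frac{a_n}{(n-E)^2}.$$

For $m\ge0$, let $E_m$ be the unique root of $S=\beta$ in $(n_m,n_{m+1})$. These are Lee's double eigenvalues. Bands 1 and 2 meet at $E_0$, and bands 4 and 5 meet at $E_1$. The two bands through $(K,E_m)$ are
$$E_m\pm v_m|k-K|+O(|k-K|^2),\qquad v_m=\frac{|F(E_m)|}{S'(E_m)}. \tag{2}$$
This is Lee's slope in arithmetic form, and we rederive it in Section 6. The cone is *non-degenerate* if $v_m>0$.

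**Theorem 2.**

**(a)** *For every $\beta$, we have $v_0>0$, and $\lambda_1(k)<\lambda_2(k)$ unless $k\equiv\pm K$.*

**(b)** *There is exactly one $\beta$ for which $v_1=0$.*

**(c)** *For each $m$, the set of $\beta$ with $v_m=0$ is finite. It is non-empty for infinitely many $m$.*

**(d)** *For every $\beta$, the set $\{m:v_m=0\}$ has natural density zero.*

Parts (b) and (c) correct the positivity assertion in [9, Lemma 3.8]. The proofs use neither the results of [9] nor computer calculation.

## 2. An eigenvalue counting formula

The bands are $\Lambda^*$-periodic and invariant under multiplication of $k$ by sixth roots of unity. It therefore suffices to take $k=1-z$, with $z$ in the closed triangle $\mathcal T$ whose vertices are $1,\omega,\omega^2$. For $j=0,1,2$, put
$$q_j=\omega^j-z,\qquad d_j=|q_j|^2,\qquad x_j=G_E(q_j)-\beta .$$
Then $k+\Lambda^*$ is the disjoint union of the cosets $q_j+L$. The symmetries of $\mathcal T$ permute the pairs $(d_j,x_j)$. The points $z=0,\,1,\,-\frac12$ correspond to $k\equiv K,\,0,\,M$.

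Let $\iota_+$ and $\iota_0$ be the positive index and the nullity of the form
$$\Phi(\zeta)=\sum_jx_j|\zeta_j|^2\quad\text{on}\quad W=\{\zeta\in\mathbb C^3:\zeta_0+\zeta_1+\zeta_2=0\}.$$
The *free eigenvalues* $\lambda_i^0(k)$ are the numbers $|p|^2$ with $p\in k+\Lambda^*$. Let $N_0$ be the number of them below $E$.

**Lemma 1.** *If $E$ is not a free eigenvalue, then $H(k)$ has exactly $N_0+\iota_+$ eigenvalues below $E$, and $\dim\ker(H(k)-E)=\iota_0$.*

*Proof.* Let
$$g(x)=\frac1{|\Omega|}\sum_{p\in k+\Lambda^*}\frac{e^{ip\cdot x}}{|p|^2-E}.$$
Let $Q$ be the matrix $(g(y-y'))_{y,y'=\pm y_0}$, with the logarithmic singularity removed on the diagonal. The domain of $H(k)$ consists of the functions
$$\psi=\phi+\sum_\pm c_\pm g(\cdot\mp y_0),\qquad \phi\in H^2_k,\qquad (\phi(\pm y_0))=(\alpha-Q)c,$$
and $(H(k)-E)\psi=(-\Delta-E)\phi$; see [1]. Here $H^s_k$ is the $k$-quasiperiodic Sobolev space. Hence the quadratic form of $H(k)-E$ is
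$$\|\nabla\phi\|^2-E\|\phi\|^2+\langle c,(\alpha-Q)c\rangle.$$
Points have zero capacity in the plane, so on the form domain $\phi\in H^1_k$ and $c\in\mathbb C^2$ are independent (cf. [5]). The negative index is therefore $N_0$ plus the positive index of $Q-\alpha$. The kernel corresponds to $\ker(Q-\alpha)$.

Now split the sum for $g$ into the three cosets. We have $e^{ip\cdot y_0}=1$ for $p\in L$, and $e^{i\omega^j\cdot y_0}=\omega^j$. Apply (1) to each coset. At $\pm2y_0$ the three singular parts cancel, and we obtain
$$|\Omega|(Q-\alpha)=\sum_jx_je_je_j^*,\qquad e_j=\big(e^{-iz\cdot y_0}\omega^j,\ e^{iz\cdot y_0}\bar\omega^{j}\big)^T. \tag{3}$$
Finally, $c\mapsto(e_j^*c)_j$ is an isomorphism of $\mathbb C^2$ onto $W$. ∎

It follows that $\lambda_i$ is continuous in $k$ and non-decreasing in $\beta$. It also follows that $\lambda_i\le\lambda_i^0\le\lambda_{i+2}$.

Each $q_j$ lies in the Voronoi cell $\mathcal V$ of $L$, the regular hexagon with a vertex at $w$. For $q\in\mathcal V$ and $p\in L\setminus0$,
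$$|q-p|\ge\max\{|q|,\,3-|q|\}\ge\tfrac32. \tag{4}$$
Given $E\le 9/4$, call $z$ *generic* if all $d_j\ne E$. For generic $z$, (4) shows that Lemma 1 applies, with $N_0=\#\{j:d_j<E\}$. Non-strict bounds on the bands extend from generic $z$ to all $z$ by continuity.

**The point $K$.** Here every $x_j$ equals $S(E)-\beta$, and the free eigenvalue $n$ has multiplicity $3r(n)$. Thus each $E_m$ is double, and
$$\lambda_1(K)=\lambda_2(K)=E_0<\lambda_3(K)=1<\lambda_4(K)=\lambda_5(K)=E_1. \tag{5}$$

**The point $0$.** Here $x_0=G_E(0)-\beta$ and $x_1=x_2=B(E)-\beta$. The form $\Phi$ is diagonal in the basis $(2,-1,-1)$, $(0,1,-1)$, with values $6(A-\beta)$ and $2(B-\beta)$. These vectors correspond to charges proportional to $(1,1)$ and $(1,-1)$. By Lemma 1, the eigenvalues of $H(0)$ below 3, listed with multiplicity, are
$$E_A^-,\quad E_B,\quad E_A^+. \tag{6}$$

The next lemma will give strict inequalities.

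**Lemma 2.** *Suppose that $\lambda_i(k)=E$ for all $\beta$ in an interval of positive length. If $E=1$, then $k\equiv\pm K$. If $E=9/4$, then $k$ is congruent to $M$ times a sixth root of unity.*

*Proof.* For eigenfunctions with the same energy and couplings $\alpha\ne\alpha'$, Green's formula gives $(\alpha-\alpha')\langle c',c\rangle=0$. Three non-zero vectors in $\mathbb C^2$ cannot be mutually orthogonal, so some eigenfunction has zero charges. It is a combination of plane waves with $|p|^2=E$, and it vanishes at $\pm y_0$.

A wave from the coset $q_j+L$ takes the values $e_j$ at these two points. Any two of the $e_j$ are independent. So either all three cosets occur, or one coset occurs twice.

In the first case, (4) gives $d_0=d_1=d_2=E$, so $z=0$ and $E=1$. In the second case, two frequencies of length at most $3/2$ differ by a non-zero element of $L$. Then $E=9/4$, and each of them is $3/2$ times a sixth root of unity. Since $3/2\equiv M$, the lemma follows. ∎

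## 3. Lattice sum estimates

Write
$$\gamma(E)=G_E(0)=\tau(E)-\frac1E,\qquad \tau(E)=\sum_{p\in L\setminus0}\frac{E}{|p|^2(|p|^2-E)}.$$
The lattice $L$ has six points with $|p|^2=9$. All its other non-zero points have $|p|^2\ge27$, and we call these *far*. The Dedekind zeta function of $\mathcal O$ satisfies
$$\zeta_{\mathcal O}(2)=\tfrac{\pi^2}6\big(1-2^{-2}+4^{-2}-5^{-2}+7^{-2}-\cdots\big)<1.3,$$
as one sees by stopping the alternating series at $10^{-2}$. Hence
$$\sum_{p\ \rm far}|p|^{-4}=\tfrac2{27}\big(\zeta_{\mathcal O}(2)-1\big)<\tfrac1{45},\qquad
\gamma(\tfrac94)<-\tfrac49+\tfrac29+\tfrac94\cdot\tfrac{12}{11}\cdot\tfrac1{45}<-\tfrac16. \tag{7}$$

**Lemma 3.**

(i) *If $0<E\le9/4$, $q\in\mathcal V$ and $|q|^2\ne E$, then $G_E(q)\ge(|q|^2-E)^{-1}+\tau(E)$.*

(ii) *If $|q|\le1$ and $\operatorname{dist}(w+q,L)>3/2$, then $G_{9/4}(w+q)\ge G_{9/4}(w)+3|q|^2$.*

(iii) *If $1\le E\le7/4$ and $|q|^2<E$, then $G_E(q)\le\gamma(E)$.*

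(iv) *If $|q|<3/2$, then $G_{9/4}(q)<0$.*

(v) *$G_1$ is concave on the open unit disc.*

*Proof.* Put $n=|p|^2$, $s=|q|^2$, $u=n+s-E$ and $t=\sqrt{ns}$. Let $\varphi$ be the angle between $p$ and $q$. We have
$$\prod_j\big(u-2t\cos(\varphi+2\pi j/3)\big)=u^3-3ut^2-2t^3\cos3\varphi .$$
Logarithmic differentiation in $u$ gives
$$\frac13\sum_{j=0}^2\frac1{|q-\omega^jp|^2-E}=\frac{u^2-t^2}{u^3-3ut^2-2t^3\cos3\varphi}. \tag{8}$$
If the three terms on the left are positive, then so are the numerator and the denominator on the right.

**(i)** By (4), all terms with $p\ne0$ are positive. Average (8) over $p$ and $-p$. By convexity, the mean over the six-point orbit of $p$ is at least $(u^2-t^2)/(u^3-3ut^2)$. This is at least $1/(u-s)=1/(n-E)$, because
$$(u^2-t^2)(u-s)-(u^3-3ut^2)=su(2n-u)+st^2\ge0.$$
Here we used $s\le3\le n$. Summing over the orbits proves (i).

**(ii)** The set $L-w$ is invariant under multiplication by $\omega$. Its orbits have $n\ge3$, and one of them has $n=3$. By (8) with $E=9/4$, the mean over an orbit is at least
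$$\frac{u^2-t^2}{u^3-3ut^2+2t^3}=\Big[n-E-s\Big(\frac{2n}{u+t}-1\Big)\Big]^{-1}.$$
Since $u+t\le n-\frac54+\sqrt n\le2n$, this is at least $1/(n-E)$. For $n=3$ we have $u+t<7/2$, so the mean is at least $(\frac34-\frac57s)^{-1}\ge\frac43+s$. This orbit has three points, which proves (ii).

**A common estimate for (iii) and (iv).** Let $s<E\le9/4$ and $p\in L\setminus 0$, so that $u>2t$. Expand $(u-2t\cos\varphi)^{-1}$ in a geometric series. Over a six-point orbit, odd powers of the cosine have mean zero, and positive even powers have mean at most $1/2$. So the orbit mean exceeds $1/(n-E)$ by at most
$$\frac1u+\frac{2t^2}{u(u^2-4t^2)}-\frac1{n-E}=\frac su\Big[\frac{2n}{u^2-4ns}-\frac1{n-E}\Big]. \tag{9}$$
For far points we have $u\ge11n/12$. Also $u^2-4ns$ decreases in $s$, so it is at least $n^2-4nE\ge2n^2/3$. Thus (9) is at most $24s/(11n^2)$. By (7), the far points contribute at most $s/20$ to $G_E(q)-\gamma(E)$.

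**(iii)** For $n=9$ we have $9-E\le u\le9$. Since $2E(9+E)\le(9-E)^2$,
$$u^2-36s=(9-E)^2-2s(9+E)+s^2\ge(9-E)^2(1-s/E).$$
Adding the contributions of $p=0$, of the six nearest points and of the far points gives
$$G_E(q)-\gamma(E)\le\frac{s}{1-s/E}\Big[\frac{108}{(9-E)^3}-\frac1{E^2}\Big]-\frac{6s}{81}+\frac s{20}.$$
The right side is non-positive, because $108E^2\le(9-E)^3$ for $1\le E\le7/4$.

**(iv)** Now $u=s+27/4$ for $n=9$. By (8), the sum over the six nearest points is largest when $\cos^23\varphi=1$. The seven terms $(|q-p|^2-E)^{-1}$ with $|p|\le3$ therefore have sum at most
$$\frac1{s-\frac94}+\frac{2u}{u^2-36s}+\frac{4u}{u^2-9s}
=-\frac3{\frac{81}4-s}+\frac4{u-9+\frac{243}{4u}}<-\frac4{27}+\frac8{13}.$$
We used $u+\frac{243}{4u}\ge9\sqrt3>15.5$. At $q=0$ the same seven terms have sum $4/9$. By (7),
$$G_{9/4}(q)<-\tfrac16+\big(\tfrac8{13}-\tfrac4{27}-\tfrac49\big)+\tfrac9{80}<0.$$

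**(v)** Put $D_p=|q-p|^2-1$. The second derivative of $1/D_p$ in a unit direction $e$ is
$$8\big(e\cdot(q-p)\big)^2D_p^{-3}-2D_p^{-2}.$$
For $p=0$ this is at most $-2(1-s)^{-2}$. For $p\ne0$ we have $D_p\ge3$, so it is at most $\frac{26}3D_p^{-2}$. Moreover,
$$\frac{D_p}{|p|^2}\ge\frac{(3-|q|)^2-1}9\ge\frac34(1-s).$$
The last inequality is equivalent to $31|q|^2-24|q|+5\ge0$, which always holds. By (7), $\sum_{p\neq0}|p|^{-4}<1/10$. So the terms with $p\neq0$ contribute at most $\frac{26}3\cdot\frac{16}9\cdot\frac1{10}(1-s)^{-2}$, which is less than $2(1-s)^{-2}$. ∎

By (i) with $q=w$,
$$\gamma(E)<A(E)<B(E)\qquad(0<E\le9/4). \tag{10}$$

**Lemma 4.** $\beta_1\le\gamma(1)<\gamma(7/4)<0<\beta_2<\beta_3$.

*Proof.* The first three inequalities follow from Lemma 3(iii), the monotonicity of $\gamma$, and (7). Lemma 3(i) gives $3\beta_2\ge-\frac89+\frac43>0$.

For the last inequality, let $\rho=2\pi/(9\sqrt3)$. Each coset of $L$ has $\rho X+O(\sqrt X)$ points with $|p|^2\le X$. Put $Z(X)=\sum_{p\in L,\,0<|p|^2\le X}|p|^{-2}$. Since $L/w=L\cup(L+w)\cup(L-w)$, the corresponding sum over $L+w$ is $\frac12(3Z(3X)-Z(X))$. Hence
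$$B(0)=\lim_{X\to\infty}\tfrac32\big(Z(3X)-Z(X)\big)=\tfrac32\rho\log3>0.66.$$
The coset $w+L=w(1+\Lambda^*)$ has $3r(n)$ points with $|p|^2=3n$. Thus $B(E)-B(0)=S(E/3)-S(0)$, and
$$3(\beta_3-\beta_2)=2B(0)-2\gamma(\tfrac94)+\sum_n\frac{r(n)}n\Big(\frac1{n-1/3}-\frac{3/4}{n-3/4}\Big).$$
The term with $n=1$ is $-3/2$, and the others are positive. The total therefore exceeds $1.32+\frac13-\frac32>0$. ∎

## 4. The half-line and the first gap

**Proof of Theorem 1(a).** Every point of $Y$ has real part in $\frac{2\pi}3\mathbb Z$. So, for $\xi\in\mathbb R$, the function $\sin(\frac32\operatorname{Re}x)\,e^{i\xi\operatorname{Im}x}$ vanishes on $Y$. Its products with smooth cutoffs lie in the domain of $H$, with zero charges. Dilating the cutoff gives a Weyl sequence at energy $9/4+\xi^2$. Thus $[9/4,\infty)\subset\sigma(H)$.

Since $\lambda_4(0)\ge\lambda_2^0(0)=3$, it follows that $[\min\lambda_4,\infty)\subset\sigma(H)$. Bands 1 and 2 meet by (5). Only $J_1$ and $J_2$ remain as possible gaps. ∎

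**Proof of Theorem 1(b).** We first use Dirichlet–Neumann bracketing to show that, for all $k$,
$$\lambda_2(k)\le E_B,\qquad\lambda_3(k)\ge\min\{1,E_A^+\}. \tag{11}$$

Tile the plane by the equilateral triangles with vertices in $\Lambda$. Their centroids form $Y$, and two adjacent triangles form a period cell. Let $\chi$ be a radial function with small support, smooth away from $0$, and equal to $-\frac1{2\pi}\log|x|$ near $0$. Let $f$ be the smooth function that equals $\Delta\chi$ away from $0$.

On a triangle $\Pi$ with centroid $y$, write $\psi=\phi+c_y\chi(\cdot-y)$. The form of $H(k)$ is the sum, over the two triangles of a cell, of the local forms
$$h_\Pi[\psi]=\int_\Pi|\nabla\phi|^2-2\operatorname{Re}\Big(\bar c_y\int_\Pi\phi\, f(\cdot-y)\Big)+|c_y|^2\Big(\alpha-\int\chi f\Big).$$
So the usual bracketing applies.

*Dirichlet bound.* At $k=0$ and $E=E_B$, the function $g(x-y_0)-g(x+y_0)$ is an eigenfunction. Its constant Fourier mode cancels, so this holds also when $E_B=0$. It is odd under reflection in every edge of the tiling, and hence vanishes on the edges.

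Its restrictions to the two triangles of a cell are therefore admissible trial functions for every $k$. They have disjoint supports and Rayleigh quotient $E_B$. Hence $\lambda_2(k)\le E_B$.

*Neumann bound.* Consider $h_\Pi$ with $\phi\in H^1(\Pi)$ unrestricted. The first positive eigenvalue of the ordinary Neumann Laplacian on an equilateral triangle of side $a$ is $16\pi^2/(9a^2)$ (Lamé). Here it equals 1.

An eigenfunction of $h_\Pi$ with zero charge is an ordinary Neumann eigenfunction that vanishes at the centroid. Its eigenvalue is therefore at least 1. Consequently each eigenvalue of $h_\Pi$ below 1 is simple, and its eigenfunction has non-zero charge. The symmetries of $\Pi$ preserve the charge, so they fix this eigenfunction.

Even reflection now extends it to an eigenfunction of $H(0)$ with equal non-zero charges. Integrating the equation over a cell shows that its energy is not zero. By (3), the energy is a root of $A=\beta$. So $h_\Pi$ has at most one eigenvalue below $\min\{1,E_A^+\}$. A cell has two triangles, which proves (11).

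Suppose that $\beta<\beta_3$. Then $E_B<1$. Also $E_B<E_A^+$: this is clear if $E_B\le0$, and it follows from (10) otherwise. By (11), the non-empty interval $(E_B,\min\{1,E_A^+\})$ lies in $J_1$. Both of its endpoints belong to $\sigma(H)$, by (5) and (6). So it equals $J_1$.

Suppose that $\beta\ge\beta_3$. Then $E_B\ge1$, and $E_A^+>1$ by (10). Hence $\lambda_2(0)\ge1=\lambda_3(K)$, and $J_1$ is empty. ∎

## 5. The second gap

**Lemma 5 (the fourth band).**

(a) *If $1\le E\le7/4$ and $\beta\ge\gamma(E)$, or if $E=9/4$ and $\beta\ge0$, then $\min\lambda_4\ge E$.*

(b) *If $\beta>\beta_1$, then $\min\lambda_4>1$.*

*Proof.* (a) Let $z$ be generic. By Lemma 3(iii) and (iv), $x_j\le0$ for each of the $N_0$ indices with $d_j<E$. The vectors of $W$ supported on these indices form a subspace of dimension at least $N_0-1$, and $\Phi\le0$ there. Hence $N_0+\iota_+\le3$, and Lemma 1 gives $\lambda_4\ge E$.

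(b) First take $\beta=\beta_1$, $E=1$ and $z$ generic. Since $\sum_j d_j=3+3|z|^2$, we have $N_0\le2$. If $N_0\le1$, then $N_0+\iota_+\le3$.

Otherwise $d_j,d_l<1$ for two distinct indices $j,l$. The point $(q_j-q_l)/2$ is $M$ times a sixth root of unity. By evenness and concavity,
$$G_1(q_j)+G_1(q_l)\le2G_1\big(\tfrac12(q_j-q_l)\big)=2\beta_1.$$
Thus $x_j+x_l\le0$, so $\iota_+\le1$. This proves that $\min\lambda_4\ge1$ at $\beta_1$.

If $\lambda_4(k)=1$ at some $\beta>\beta_1$, then $\lambda_4(k)$ is constant on $[\beta_1,\beta]$. Lemma 2 gives $k\equiv\pm K$, which contradicts (5). ∎

**Lemma 6 (the third band).**

(a) *If $\beta\le\gamma(1)$, then $\max\lambda_3\le1$. If $\beta=\gamma(E)$ with $1<E\le7/4$, then $\max\lambda_3<E$.*

(b) *If $\beta\le0$, then $\max\lambda_3<7/4$.*

(c) *If $\beta<\beta_2$, then $\max\lambda_3<9/4$.*

*Proof.* Let $D=\operatorname{diag}(d_0,d_1,d_2)$, and let $P$ be the orthogonal projection of $\mathbb C^3$ onto $W$. For $b>0$, put
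$$\Theta(b)=\max_{z\in\mathcal T}\ \min\sigma(D+P/b).$$
This function is continuous and non-increasing. We claim that, for $0<E<9/4$,
$$b:=\tau(E)-\beta>0\ \text{ and }\ \Theta(b)<E\quad\Longrightarrow\quad\max\lambda_3\le E. \tag{12}$$

For generic $z$, Lemma 3(i) gives $x_j\ge b+(d_j-E)^{-1}$. Consider the form
$$\langle\xi,(D-E)\xi\rangle+2\operatorname{Re}\langle\xi,\zeta\rangle-b|\zeta|^2\qquad\text{on }\mathbb C^3\oplus W.$$
Completing the square in $\xi$ shows that its negative index is $N_0$ plus the positive index of $\sum_j(b+(d_j-E)^{-1})|\zeta_j|^2$ on $W$. This is at most $N_0+\iota_+$. Completing the square in $\zeta$ shows that the same index is 2 plus the negative index of $D+P/b-E$. This is at least 3. So $N_0+\iota_+\ge3$, which proves (12).

**(a)** We first show that $\sum_j1/d_j\ge3$ on $\mathcal T$. With $s=|z|^2\le1$, formula (8) gives
$$\frac13\sum_j\frac1{d_j}=\frac{1+s+s^2}{1+s^3-2\operatorname{Re}z^3}.$$
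It suffices to check that $s+2\operatorname{Re}z^3\ge0$. This is clear when $s\le1/4$. When $s\ge1/4$, it follows from
$$0\le\prod_j\big(1+2\operatorname{Re}(\omega^jz)\big)=1-3s+2\operatorname{Re}z^3\qquad(z\in\mathcal T).$$

The form of $D+EP-E$ is $\sum_j d_j|\xi_j|^2-\frac E3|\sum_j\xi_j|^2$. Test it on $\xi_j=1/d_j$, or on the $j$-th coordinate vector if $d_j=0$. We obtain $\Theta(1)\le1$, and $\Theta(1/E)<E$ for $E>1$.

If $\beta=\gamma(E)$, then $\tau(E)-\beta=1/E$. For $E>1$, continuity lets us apply (12) at an energy slightly below $E$. If $\beta\le\gamma(1)$, apply (12) at energies decreasing to 1.

**(b)** Take $\beta=0$. The six nearest points of $L$ give $b=\tau(7/4)>14/87>4/25$. By symmetry, assume that $d_0\le d_1,d_2$. Then $z$ lies in the convex hull of $0$, $1$, $\frac{1+\omega}2$ and $\frac{1+\bar\omega}2$.

For $\xi=(4,3,3)$, the function $\langle\xi,D\xi\rangle$ is convex in $z$. Its values at these four points are $34$, $54$, $39$ and $39$. Also $|\xi|^2=34$ and $|P\xi|^2=2/3$. Therefore
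$$\Theta(b)\le\frac{54+25/6}{34}<\frac74.$$
Apply (12) slightly below $7/4$. Monotonicity covers $\beta<0$.

**(c)** First take $\beta=\beta_2$, $E=9/4$ and $z$ generic. By symmetry, assume that $d_0$ is the smallest $d_j$, so that $d_0\le1$. Put $h=B(9/4)-\beta_2$, which is positive by (10). The definition of $\beta_2$ gives $\gamma(9/4)-\beta_2=-h/2$. By Lemma 3(i),
$$x_0\ge-\frac h2+\frac49-\frac1{9/4-d_0}\ge-\frac h2-\frac{16}{45}d_0\ge-\frac12(h+3d_0).$$
For $j=1,2$ we have $q_j=(\omega^j-1)+q_0$, and $\omega^j-1$ is $w$ times a sixth root of unity. So Lemma 3(ii) gives $x_j\ge h+3d_0$ whenever $d_j>9/4$.

Consider the subspace of $W$ on which $\zeta_j=0$ for each $j\in\{1,2\}$ with $d_j<9/4$. It has dimension $3-N_0$. On it,
$$\Phi(\zeta)\ge(h+3d_0)\Big(|\zeta_1|^2+|\zeta_2|^2-\tfrac12|\zeta_1+\zeta_2|^2\Big)\ge0.$$
Hence $N_0+\iota_++\iota_0\ge3$, and $\max\lambda_3\le9/4$ at $\beta_2$.

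If equality held at some $\beta<\beta_2$, Lemma 2 would give $\lambda_3(M)=9/4$. At $M$ we have $q_0=3/2$ and $q_1=-q_2=M$. As $E\uparrow9/4$, we have $N_0=2$ and $x_0\to+\infty$, while $x_1$ and $x_2$ stay bounded. So $\iota_+\ge1$ for $E$ close to $9/4$. This gives $\lambda_3(M)<9/4$, a contradiction. ∎

**Proof of Theorem 1(c).** By Lemma 4, the four ranges below cover $(\beta_1,\beta_2)$. Lemmas 5 and 6 give the stated inequalities.

| Range | Conclusion |
|---|---|
| $\beta_1<\beta\le\gamma(1)$ | $\max\lambda_3\le1<\min\lambda_4$ |
| $\beta=\gamma(E)$, $1<E\le7/4$ | $\max\lambda_3<E\le\min\lambda_4$ |
| $\gamma(7/4)\le\beta\le0$ | $\max\lambda_3<7/4\le\min\lambda_4$ |
| $0\le\beta<\beta_2$ | $\max\lambda_3<9/4\le\min\lambda_4$ |

So $J_2$ is non-empty throughout $(\beta_1,\beta_2)$. We always have $\lambda_4(M)\le\lambda^0_4(M)=9/4$, which gives the upper endpoint in the last range.

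If $\beta\ge\beta_2$, then $E_A^+\ge9/4$. By (6), $\lambda_3(0)\ge9/4\ge\lambda_4(M)$, so $J_2$ is empty.

If $\beta\le\beta_1$, take $k\equiv M$ and $E=1$. Then $N_0=2$ and $x_1=x_2=\beta_1-\beta\ge0$. Also $x_0>0$, by Lemma 3(i) and $\beta<0$. Thus $\Phi\ge0$, which gives $\lambda_4(M)\le1=\lambda_3(K)$. Again $J_2$ is empty.

The table in Theorem 1 follows from (a), (b), (c) and Lemma 4. ∎

## 6. The Dirac velocities

**Derivation of (2).** Termwise differentiation gives
$$G_E(1+\xi)=S(E)-2F(E)\operatorname{Re}\xi+O(|\xi|^2),$$
uniformly for $E$ near $E_m$. Since $G_E(q_j)=G_E(1-\bar\omega^jz)$, the eigenvalues of the matrix (3) are
$$\sum_jx_j\pm\Big|\sum_j\omega^jx_j\Big|=3\big(S(E)-\beta\pm|F(E)|\,|z|\big)+O(|z|^2).$$
Both are strictly increasing in $E$, because every $x_j$ is. For small $z$, each has exactly one zero near $E_m$. By Lemma 1, these zeros are the two band energies. Solving for them gives (2).

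**Proof of Theorem 2(a).** For $t>0$, put
$$U_t(z)=\sum_{p\in L}\Big(e^{-t|\omega+p-z|^2}-e^{-t|\bar\omega+p-z|^2}\Big).$$
Let $\mathcal T'$ be the equilateral triangle with vertices $-2$, $1$ and $1+3\omega$. Its centroid is $\omega$. The images of $\omega$ under an even number of reflections in the sides form $\omega+L$. The images under an odd number form $\bar\omega+L$.

By the method of images, $(t/\pi)U_t$ is the Dirichlet heat kernel of $\mathcal T'$, with source $\omega$, at time $1/(4t)$. So $U_t>0$ in the interior of $\mathcal T'$. The parabolic Hopf lemma at the boundary point $0$ gives
$$0<\frac{\partial U_t}{\partial\operatorname{Im}z}(0)=2\sqrt3\,t\sum_na_ne^{-nt}.$$
Consequently, for $E<1$,
$$F(E)=\int_0^\infty te^{Et}\sum_na_ne^{-nt}\,dt>0.$$
Termwise integration is justified by $|a_n|\le r(n)\sqrt n$. Since $E_0<1$, we conclude that $v_0>0$.

Now let $z\in\mathcal T\setminus\{0\}$. After multiplying $z$ by a power of $\omega$, we may assume that $\operatorname{Im}z>0$. Then $z$ is interior to $\mathcal T'$. For every $E<\min_j d_j$,
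$$x_1-x_2=\int_0^\infty e^{Et}U_t(z)\,dt>0. \tag{13}$$
Termwise integration is valid here too, since the absolute value of the $p$-th term has integral $O(|p|^{-3})$.

As $E\uparrow\min_j d_j$, the trace of (3) tends to $+\infty$. So $\lambda_1(k)<\min_j d_j$, by Lemma 1. If $\lambda_2(k)=\lambda_1(k)$, then $\Phi$ vanishes identically at this energy. That forces $x_0=x_1=x_2=0$, which contradicts (13). ∎

*Remark.* The $a_n$ are the coefficients of the weight-two newform $q\prod_{n\ge1}(1-q^{3n})^2(1-q^{9n})^2$ of level 27; see [11]. This product gives a second proof that $\sum a_ne^{-nt}>0$.

**Proof of Theorem 2(b).** Directly from the definition, $a_1=1$, $a_4=-2$ and $a_7=-1$. Hence $F\to+\infty$ as $E\downarrow1$, and $F\to-\infty$ as $E\uparrow4$. On $(1,4)$,
$$\frac{F'(E)}2\le-\frac1{(E-1)^3}-\frac1{(4-E)^3}+\sum_{n\ge13}\frac{r(n)\sqrt n}{(n-4)^3}.$$
By convexity, the first two terms have sum at most $-16/27$. Since $n^{5/2}\le(n-4)^3$ for $n\ge13$, the series is at most $\zeta_{\mathcal O}(2)-1<0.3$.

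So $F'<0$ on $(1,4)$, and $F$ has exactly one zero there. The map $\beta\mapsto E_1$ is a bijection from $\mathbb R$ onto $(1,4)$, which proves (b). ∎

**Proof of Theorem 2(c).** From now on, $p$ denotes a rational prime. Every ideal of $\mathcal O$ prime to 3 has exactly one generator in $1+L$. So $r(n)$ and $a_n$ are multiplicative.

* If $p\equiv2\pmod3$, only the even powers of $p$ lie in $\mathcal N$, and $a_{p^{2e}}=(-p)^e$.
* If $p\equiv1\pmod 3$, write $p=\varpi\bar\varpi$ with $\varpi\in1+L$. Then $a_{p^e}=(\varpi^{e+1}-\bar\varpi^{e+1})/(\varpi-\bar\varpi)$. This is non-zero by unique factorisation.

Thus $a_n\ne0$ for all $n\in\mathcal N$. For $m\ge1$, the function $F$ is analytic on $(n_m,n_{m+1})$, and $|F|\to\infty$ at both ends. So it has finitely many zeros there. It has at least one zero if $a_{n_m}a_{n_{m+1}}<0$. This happens for infinitely many $m$, because $a_{4^e}=(-2)^e$. The case $m=0$ is part (a). ∎

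## 7. Almost all cones are non-degenerate

We prove Theorem 2(d). Most $E_m$ lie very close to a pole of $F$, and we show that this pole dominates the rest of the series. The clumping of perturbed and free eigenvalues on a two-dimensional torus was studied by Rudnick and Ueberschär [13].

We use three classical results.

**(N1) Landau–Bernays [4].** The number of norms from $\mathcal O$ up to $X$ is asymptotic to $cX/\sqrt{\log X}$, with $c>0$. The norms divisible by 3 are exactly the triples of norms. Hence $\#(\mathcal N\cap[1,X])\asymp X/\sqrt{\log X}$.

**(N2) Halberstam–Richert [14, Theorem III.3.5].** Let $f\ge0$ be multiplicative, with $f(n)\ll n^{1/4}$ and $\sum_{p\le x}f(p)\log p\ll x$. Then
$$\sum_{n\le X}f(n)\ll\frac X{\log X}\exp\sum_{p\le X}\frac{f(p)}p.$$
In particular, $\sum_{n\le X}r(n)^2\ll X\log X$.

**(N3) Hecke equidistribution with Mitsui's error term [12; see also 8, §1.2].** For $p\equiv1\pmod3$, let $\vartheta_p\in(0,\pi)$ be the argument of the prime factor of $p$ that lies in $1+L$ and in the upper half-plane. Then $a_p=2\sqrt p\cos\vartheta_p$. Uniformly for intervals $I\subset[0,\pi]$,
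$$\sum_{p\le x,\ \vartheta_p\in I}\log p=\frac{|I|}{2\pi}x+O\big(xe^{-c\sqrt{\log x}}\big).$$

Write $\ell=\log X$.

**Lemma 7.** *There is $\delta>0$ such that $|a_n|\ge\sqrt n\,\ell^{-0.1}$ for all but $O(X\ell^{-1/2-\delta})$ elements $n\in\mathcal N\cap(X,2X]$.*

*Proof.* We first show that, uniformly for $0<\varepsilon\le1$,
$$\sum_{p\le x,\ |\cos\vartheta_p|\le\varepsilon}\log p\ll\varepsilon^{1/2}x. \tag{14}$$
For $\varepsilon\ge(\log x)^{-2}$, this follows from (N3). For smaller $\varepsilon$, note that $2\operatorname{Re}\varpi$ is an integer for $\varpi\in\mathcal O$. So only $O(\varepsilon x)$ points of $\mathcal O$ satisfy $|\varpi|\le\sqrt x$ and $0<|\operatorname{Re}\varpi|\le\varepsilon\sqrt x$. Each carries weight at most $\log x\le\varepsilon^{-1/2}$, which proves (14).

For $0<\nu<1/2$, put $f(n)=(\sqrt n/|a_n|)^\nu$ on $\mathcal N$, and $f(n)=0$ elsewhere. This function is multiplicative. Since $|a_n|\ge1$ on $\mathcal N$, we have $f(n)\le n^{1/4}$. Estimate (14) gives uniform integrability at the singularity $\vartheta=\pi/2$. So (N3) yields
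$$\sum_{p\le x}f(p)\log p\sim\tfrac12I_\nu x,\qquad I_\nu=\frac1\pi\int_0^\pi|2\cos\vartheta|^{-\nu}d\vartheta.$$
We have $I_\nu=1+O(\nu^2)$, because $\int_0^\pi\log|2\cos\vartheta|\,d\vartheta=0$.

By partial summation and (N2), $\sum_{n\le2X}f(n)\ll X\ell^{-1+I_\nu/2+o(1)}$. Each exceptional $n$ has $f(n)>\ell^{\nu/10}$. The number of exceptions is therefore at most
$$X\ell^{-1/2-\nu/10+O(\nu^2)+o(1)}.$$
Choosing $\nu$ small proves the lemma. ∎

**Proof of Theorem 2(d).** Fix $\beta$. For integers $X<n\le2X$, put
$$h_n=\sum_{n'\le4X,\ n'\ne n}\frac{r(n')}{n'-n},\qquad R_n=r(n)+\sum_{n'\ne n}\frac{r(n')\big(1+\sqrt{n'/X}\big)}{(n'-n)^2}.$$
Hilbert's inequality gives
$$\sum_nh_n^2\le\pi^2\sum_{n'\le4X}r(n')^2\ll X\ell.$$
The estimate $\sum_{n\le x}r(n)=\rho x+O(\sqrt x)$ gives $\sum_nR_n\ll X$.

Combine these two bounds with Lemma 7, taking $\delta\le0.1$. All but $O(X\ell^{-1/2-\delta})$ elements $n\in\mathcal N\cap(X,2X]$ then satisfy
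$$|h_n|\le\rho\ell/4,\qquad R_n\le\ell^{0.6},\qquad|a_n|\ge\sqrt X\,\ell^{-0.1}.$$

Take such an element $n=n_{m+1}$. Elements of $\mathcal N$ are congruent to 1 modulo 3, so distinct ones differ by at least 3. For $n-1\le E<n$, the series for $S$ therefore gives
$$S(E)=\frac{r(n)}{n-E}+h_n-\rho\ell+O(R_n).$$
Here we used $\sum_{n'\le4X}r(n')/n'=\rho\ell+O(1)$, and the fact that the terms with $n'>4X$ contribute $O(1)$.

For large $X$, it follows that
$$S(E)-\beta\le\frac{r(n)}{n-E}-\frac{\rho\ell}2.$$
Since $S$ increases to $+\infty$ as $E\uparrow n$, we get
$$0<n-E_m\le\frac{2r(n)}{\rho\ell}\ll\ell^{-0.4}.$$
Using $|a_{n'}|\le r(n')\sqrt{n'}$ for the other terms of $F$, we obtain
$$|F(E_m)|\ge\frac{|a_n|}{(n-E_m)^2}-O(\sqrt X\,R_n)\ge\sqrt X\,\big(c\,\ell^{0.7}-C\ell^{0.6}\big)>0$$
for large $X$. Hence $v_m>0$.

Summing over dyadic ranges, only $O(X(\log X)^{-1/2-\delta})$ indices $m$ with $n_{m+1}\le X$ have $v_m=0$. By (N1), these indices have density zero. ∎

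## References

1. S. Albeverio, F. Gesztesy, R. Høegh-Krohn, H. Holden, *Solvable Models in Quantum Mechanics*, 2nd ed., AMS Chelsea, 2005, Chapter III.4.
2. N. Bartolo, M. Antezza, *Matter waves in atomic artificial graphene*, arXiv:1408.6099; *Matter waves in two-dimensional arbitrary atomic crystals*, arXiv:1409.5143.
3. G. Berkolaiko, A. Comech, *Symmetry and Dirac points in graphene spectrum*, J. Spectr. Theory 8 (2018).
4. P. Bernays, *Über die Darstellung von positiven, ganzen Zahlen durch die primitiven, binären quadratischen Formen einer nicht-quadratischen Diskriminante*, dissertation, Göttingen, 1912.
5. G. Dell'Antonio, R. Figari, A. Teta, *Hamiltonians for systems of N particles interacting through point interactions*, Ann. Inst. H. Poincaré Phys. Théor. 60 (1994).
6. C. L. Fefferman, J. P. Lee-Thorp, M. I. Weinstein, *Honeycomb Schrödinger operators in the strong binding regime*, Comm. Pure Appl. Math. 71 (2018).
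7. C. L. Fefferman, M. I. Weinstein, *Honeycomb lattice potentials and Dirac points*, J. Amer. Math. Soc. 25 (2012).
8. W. Kai, *Notes on Mitsui's Prime Number Theorem with Siegel zeros*, arXiv:2209.11816.
9. M. Lee, *Dirac cones for point scatterers on a honeycomb lattice*, SIAM J. Math. Anal. 48 (2016); arXiv:1402.5179. Statement numbers refer to the arXiv version.
10. W. Li, J. Lin, H. Zhang, *Dirac points for the honeycomb lattice with impenetrable obstacles*, SIAM J. Appl. Math. 83 (2023).
11. Y. Martin, K. Ono, *Eta-quotients and elliptic curves*, Proc. Amer. Math. Soc. 125 (1997).
12. T. Mitsui, *Generalized prime number theorem*, Japan. J. Math. 26 (1956).
13. Z. Rudnick, H. Ueberschär, *On the eigenvalue spacing distribution for a point scatterer on the flat torus*, Ann. Henri Poincaré 15 (2014).
14. G. Tenenbaum, *Introduction to Analytic and Probabilistic Number Theory*, 3rd ed., AMS, 2015.
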